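\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Asymptotic shapes and sharp convergence rates in an obstacle problem for the curvature flow equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the planar level set mean curvature flow with an interior obstacle converges for every bounded initial set and every obstacle, and that the limit is a disjoint union of convex hulls. If the obstacle lies in one connected component of the initial set, the limit is the convex hull of the obstacle. This confirms an expectation of Misu, who proved it under a connectivity condition on a visibility graph. In this case the convergence is exponential, and the optimal exponent is $\pi^2/\ell^2$, where $\ell$ is the length of the longest segment in the boundary of the hull. The results extend to the flow by the smallest principal curvature in any dimension. We also prove Misu's conjecture on the equation with a driving force. No regularity of the sets is assumed. The proofs rest on a flow of polygons that deforms families of paths inside the evolving set.
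\end{abstract}

{\small\textbf{\textit{Mathematics Subject Classification 2020---}} 35B40, 35D40, 53E10}

\section{Introduction}

\paragraph{Obstacle problem for the curvature flow equation.}
Let $O\subset D_0$ be nonempty bounded open sets in $\R^d$, $d\ge2$. This paper is about the large time behavior of open sets $D_t$ governed by
\begin{equation}\label{eq:main}
\begin{cases}
V=-\kappa+\nu \quad\mbox{on }\partial D_t,\\
O\subset D_t.
\end{cases}
\end{equation}
Here $V$ is the outward normal velocity, $\kappa$ is the smallest principal curvature (positive for balls), and $\nu\ge0$ is a constant. The main case is $d=2$, $\nu=0$, in which \eqref{eq:main} is the mean curvature flow with obstacle $O$.

We use the level set method \cite{CGG,ES,Giga}, which was adapted to obstacles in \cite{Mercier}. Thus $D_t=\{u(\cdot,t)>0\}$ for a viscosity solution $u$, and we also follow the closed evolution $E_t=\{u(\cdot,t)\ge0\}$. In this introduction we take $E_0=\overline{D_0}$, and the obstacle for $E_t$ is $\overline O$.

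\paragraph{Intuitive observation.}
For $d=2$ and $\nu=0$, the curve $\partial D_t$ behaves like a rubber band around $O$. Misu \cite{Misu} therefore expected $D_t$ to converge to the convex hull $Co(O)$ whenever
\begin{equation}\label{hyp}
\mbox{$O$ is contained in one connected component of $D_0$.}
\end{equation}
His main theorem \cite[Theorem 3.2]{Misu} needs a stronger hypothesis. Form a graph whose vertices are the components of $O$, two of them being adjacent if a straight segment in $D_0$ joins them. He assumes that this graph is connected. This already fails for two discs at the ends of a thin horseshoe $D_0$. Gonz\'alvez, Miranda, Rossi and Ruiz-Cases \cite{GMRR} extended the theorem to \eqref{eq:main} with $\nu=0$ in all dimensions, keeping the graph condition.

One can see why straight segments should not be needed. Join two points of $O$ by any path in $D_0$, and shorten the path by its curvature with the ends fixed. It ought to remain in $D_t$ while it straightens. The difficulty is that the path may become singular. Moreover, to fill the hull we need whole families of paths that move continuously.

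\paragraph{Polygonal approximation.}
We replace paths by fine polygons whose vertices solve a globally Lipschitz system of ordinary differential equations. The polygons have no singularities and depend continuously on parameters. We do not need them to converge to a curve. It is enough that their limit points form a viscosity subsolution, because this keeps them in $\{u>0\}$. The outcome is a topological property of $\{u>0\}$ (Proposition \ref{prop:deform}). In its simplest form it says that components of $D_t$ may merge but never split.

\paragraph{Asymptotic behavior.}
Say that two points of $O$ are in the same \emph{cluster} if they lie in one component of $D_t$ at some time. Our results are as follows.
\begin{enumerate}
\item For $\nu=0$ and arbitrary $D_0$ and $O$, the convex hulls of the clusters are pairwise disjoint, and $D_t$ converges to their union. The sets $E_t$ converge as well (Theorem \ref{thm:main}). In particular, \eqref{hyp} implies convergence to $Co(O)$ (Corollary \ref{cor:conn}).
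\item For $\nu=0$, under \eqref{hyp}, the error is at most $4Re^{-t/R^2}$ from both sides if $E_0$ lies in an open ball of radius $R$. We also find the optimal exponent for each obstacle (Theorem \ref{thm:rate}). In the plane it is $\pi^2/\ell^2$, where $\ell$ is the length of the longest segment in $\partial Co(O)$.
\item For $\nu>0$, under \eqref{hyp}, if $D_0$ lies in a ball of radius less than $\nu^{-1}$, then the limit is the intersection of the closed balls of radius $\nu^{-1}$ that contain $O$ (Theorem \ref{thm:drive}). This was conjectured in \cite[Section 4.2]{Misu} for $d=2$ under a graph condition, and proved there for two particular obstacles.
\end{enumerate}
For $d\ge3$ these are not statements about the mean curvature flow, for which convex hulls are in general not stationary \cite{GMRR}. For $\nu>0$ and large initial sets we prove only the inclusion from inside.

\paragraph{Literature.}
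The closest works are \cite{Misu,GMRR}, both based on the game of Kohn and Serfaty \cite{KS}. For the forced mean curvature flow with obstacles, Giga, Tran and Zhang \cite{GTZ} show that the level set function tends to some stationary solution, which they identify in the radial case. Exponential convergence to convex envelopes of functions, for related equations that are not geometric, is proved in \cite{CG,BER}. The rate in \cite{BER} involves the principal eigenvalue of the truncated Laplacian (see \cite{BGI}). Our optimal exponent is an eigenvalue of this kind for the faces of the hull.

Several of our tools have earlier sources. The operator below is the one that Ambrosio and Soner \cite{AS} use for curves in $\R^d$, and our subflows are a version of the set-theoretic subsolutions of Ilmanen (see \cite{HW}). Without obstacles, White \cite{White} compared the homology of the space-time complement of a mean curvature flow with that of its time slices. The non-splitting property in the plane is a statement of that type. Our polygon system is close to the scheme of Deckelnick and Dziuk \cite{DD}. It is regularized by an extra coordinate, like the ramps of Altschuler and Grayson \cite{AG}, which Perelman \cite{Perelman} applied to families of loops. The passage to the limit follows Barles and Souganidis \cite{BS}.

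\paragraph{Organization.}
Section \ref{sec:pre} sets up the problem and collects the tools. Section \ref{sec:asym} treats $\nu=0$, and Section \ref{sec:drive} treats $\nu>0$. The polygon flow is analyzed in Appendix \ref{app}.

\section{Preliminary results}\label{sec:pre}

\subsection{Definitions and notations}
The level set equation for $V=-\kappa+\nu$ is
\begin{equation}\label{eq:free}
u_t+F(Du,D^2u)-\nu|Du|=0,\qquad
F(p,X):=-\max\{\ip{Xv}{v}\mid |v|=1,\ v\perp p\}.
\end{equation}
The function $F$ is continuous for $p\ne0$, and at $p=0$ the formula gives its lower semicontinuous envelope. For $d=2$ it is the level set mean curvature operator.

\begin{dfn}[Solution]\label{def:sol}
Let $\Psi,u_0\in C(\R^d)$. A function $u\in C(\R^d\times[0,\infty))$ is a \emph{solution} with obstacle $\Psi$ and initial datum $u_0$ if the following hold.
\begin{enumerate}
\item $u(\cdot,0)=u_0$ and $u\ge\Psi$.
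\item $u$ is a viscosity supersolution of \eqref{eq:free} in $\{t>0\}$, and a viscosity subsolution in $\{t>0,\ u>\Psi\}$.
\item There is $a<0$ such that, for each $T>0$, the set $\{u\ne a,\ t\le T\}$ is bounded.
\end{enumerate}
\end{dfn}

For $d=2$ this is the notion used in \cite{Misu}. See \cite{Mercier,GMRR} for well-posedness. Throughout the paper $u$ is any solution, and
\[
O=\{\Psi>0\}\ne\emptyset,\quad C=\{\Psi\ge0\},\quad D_t=\{u(\cdot,t)>0\},\quad E_t=\{u(\cdot,t)\ge0\}.
\]
The time shift $u(\cdot,s+\cdot)$ is again a solution. So is $u-c$ for $c>a$, with obstacle $\Psi-c$.

We use two standard facts on geometric equations without obstacles; see \cite{CGG} and \cite[Chapters 2--4]{Giga}.
\begin{itemize}
\item[(V1)] Let $\Omega$ be bounded and open. On $\overline\Omega\times[t_1,t_2]$, let $w$ be bounded and upper semicontinuous, and let $w'$ be continuous. Suppose that they are respectively a sub- and a supersolution of \eqref{eq:free} in $\Omega\times(t_1,t_2)$. If $w\le w'$ on the parabolic boundary, then $w\le w'$ in $\Omega\times[t_1,t_2)$.
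\item[(V2)] If $w$ is a continuous subsolution of \eqref{eq:free} in an open set, then the characteristic function of $\{w\ge c\}$ is a subsolution there.
\end{itemize}

\paragraph{Notations.}
We write $B_r(X)$ for the open $r$-neighborhood of a point or a set $X$, and $B_r=B_r(0)$. We fix $R$ with $E_0\subset B_R$ and put
\[
\eta(t):=4Re^{-t/R^2}.
\]
The same $R$ serves for $u+\delta$ when $\delta>0$ is small. Upper and lower limits of sets are
$\varlimsup D_t=\bigcap_s\bigcup_{t>s}D_t$ and $\varliminf D_t=\bigcup_s\bigcap_{t>s}D_t$.

Polytopes are convex and compact, and a polytope counts as one of its own faces. If $X$ is open, then $Co(X)$ is open, and each compact subset of $Co(X)$ lies in the interior of a polytope with vertices in $X$.

Given $T>0$, we put $Z=\R^d\times[0,T]$ and $U=Z\cap\{u>0\}$. The slices of a set $X\subset Z$ are $X_t=\{x\mid(x,t)\in X\}$.

\subsection{Subflows and basic barriers}

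\begin{dfn}[Subflow and trap]
Let $S,P\subset Z$ be compact. We call $S$ a \emph{$\nu$-subflow anchored at $P$} if, whenever $\phi$ is smooth near a point of $S\setminus P$ and $\phi|_S$ has a local minimum there, some unit vector $v\perp D\phi$ satisfies
\begin{equation}\label{eq:sub}
\phi_t\le\ip{D^2\phi\,v}{v}+\nu|D\phi|
\end{equation}
at that point. A \emph{subflow} is a $0$-subflow. A relatively open set $W\subset Z$ is a \emph{trap} if it contains every subflow anchored at a compact subset of $W$.
\end{dfn}

Finite intersections of traps are traps. The test function $\phi=t$ shows that each point of $S\setminus P$ is a limit of points of $S$ with smaller time coordinate. In particular $S_0\subset P_0$.

To verify \eqref{eq:sub} we will use moving curves. Let $\phi|_S$ have a local minimum at $(\gamma(s_0,t_0),t_0)$, where $\gamma$ is smooth, $t_0>0$, and $\gamma(s,t)\in S_t$ for $(s,t)$ near $(s_0,t_0)$ with $t\le t_0$. Differentiating $\phi(\gamma(s,t),t)$ at $(s_0,t_0)$ gives
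\begin{equation}\label{eq:curve}
\gamma_s\perp D\phi,\qquad
\phi_t\le\ip{D^2\phi\,\gamma_s}{\gamma_s}+\ip{D\phi}{\gamma_{ss}-\gamma_t}.
\end{equation}

\begin{lem}\label{lem:visc}
\begin{enumerate}
\item Every $\nu$-subflow anchored at a compact subset of $U$ lies in $U$. In particular, $U$ is a trap.
\item Let $c\ge0$, and let $S$ be a compact, relatively open subset of $Z\cap\{u\ge c\}$. Then $S$ is a $\nu$-subflow anchored at $\{(x,t)\in S\mid t=0\mbox{ or }\Psi(x)\ge c\}$.
\end{enumerate}
\end{lem}

\begin{proof}
1. Let $S$ be anchored at $P\subset U$, and take $\delta>0$ with $u>\delta$ on $P$. Choose $0=t_0<\dots<t_J=T$ so fine that $u>\delta$ on $P^j\times[t_j,t_{j+1}]$, where $P^j$ is the compact set $\bigcup_{t_j\le t\le t_{j+1}}P_t$. Let $B$ be an open ball containing all slices of $S$. Define $w=\delta$ on $S$ and $w=\min_Zu$ elsewhere. By \eqref{eq:sub}, $w$ is an upper semicontinuous subsolution in $(B\setminus P^j)\times(t_j,t_{j+1})$.

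We have $w\le u$ at $t=0$. If $w\le u$ at $t=t_j$, then (V1) gives $w\le u$ for $t_j\le t<t_{j+1}$. The inequality persists at $t_{j+1}$, since each point of $S$ lies in $P$ or is a limit of earlier points of $S$. By induction, $u\ge\delta$ on $S$. The last assertion follows because every subflow is a $\nu$-subflow.

2. Let $\phi|_S$ have a local minimum at $(x_0,t_0)$, where $t_0>0$ and $\Psi(x_0)<c$. We may assume that the minimum is strict. Then the restrictions of $\phi+j((t-T)^+)^3$ to $\{u\ge c\}\subset\R^d\times[0,\infty)$ have local minimum points that tend to $(x_0,t_0)$ as $j\to\infty$. For large $j$, (V2) gives $\phi_t+F(D\phi,D^2\phi)-\nu|D\phi|\le0$ at these points, since the added term is nondecreasing in $t$. Let $j\to\infty$ and use the lower semicontinuity of $F$.
\end{proof}

For $\lambda>0$, a \emph{$\lambda$-weight} on an open subset of $\R^d$ is a smooth function $\varphi>0$ with $D^2\varphi<-\lambda\varphi I$. For example, $\cos(k|x|)$ is a $\lambda$-weight on $B_{\pi/(2k)}$ for every $\lambda<k^2$. Indeed, the eigenvalues of its Hessian are $-k^2\cos(k|x|)$ and $-k\sin(k|x|)/|x|$, and the second is at most the first.

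\begin{lem}\label{lem:max}
Let $S$ be a subflow anchored at $P$, let $\varphi$ be a $\lambda$-weight on $\Omega$, and let $g:\R^d\to\R$ be convex. Then the restriction of $e^{\lambda t}g(x)/\varphi(x)$ to $S$ has no positive local maximum at a point of $S\setminus P$ with $x\in\Omega$.
\end{lem}

\begin{proof}
Let $M>0$ be such a maximum value. Take an affine function $g_0\le g$ that equals $g$ at the maximum point. Then $\phi=Me^{-\lambda t}\varphi-g_0$ has a local minimum on $S$ there. Hence \eqref{eq:sub} gives $-\lambda\varphi\le\ip{D^2\varphi\,v}{v}$, a contradiction.
\end{proof}

Let $\Sigma\subset B_R$ be nonempty, compact and convex. A \emph{trap for $\Sigma$} is a trap that contains $B_R\times\{0\}$ and $\Sigma\times[0,T]$.

\begin{lem}\label{lem:trap}
\begin{enumerate}
\item The sets $B_R\times[0,T]$ and $Z\cap\{|x|^2+t<R^2\}$ are traps.
\item There is a trap $W$ for $\Sigma$ with $W_t\subset B_{\eta(t)}(\Sigma)$ for all $t\in[0,T]$.
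\item Suppose that $B_\sigma(\Sigma)$ carries a $\lambda$-weight with $1\le\varphi\le b$, and that $\eta(t_1)\le\sigma$ for some $t_1\in(0,T]$. Then there is a trap $W'$ for $\Sigma$ with $W'_T\subset B_{\eta'}(\Sigma)$, where $\eta'=b\sigma e^{-\lambda(T-t_1)}$.
\end{enumerate}
\end{lem}

\begin{proof}
1. For $\beta\in\{0,1\}$, the function $\phi=-|x|^2-\beta t$ violates \eqref{eq:sub} with $\nu=0$. So the maximum of $|x|^2+\beta t$ on a subflow is attained on the anchor.

2. The function $\varphi_0=\cos(\pi|x|/(3R))$ is an $R^{-2}$-weight on $B_R$, and $1/2<\varphi_0\le1$ there. Put
\[
W=\{(x,t)\in B_R\times[0,T]\mid\dist(x,\Sigma)<\eta(t)\varphi_0(x)\}.
\]
It contains $B_R\times\{0\}$ and $\Sigma\times[0,T]$. It is a trap by assertion 1 and Lemma \ref{lem:max} with $g=\dist(\cdot,\Sigma)$.

3. For $t\ge t_1$ we have $W_t\subset B_\sigma(\Sigma)$. So we can define the relatively open set
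\[
W'=\{(x,t)\in W\mid t<t_1\ \mbox{ or }\ \dist(x,\Sigma)<\sigma e^{-\lambda(t-t_1)}\varphi(x)\}.
\]
A subflow $S$ anchored at $P\subset W'$ lies in $W$. By Lemma \ref{lem:max}, a positive maximum of $e^{\lambda(t-t_1)}\dist(x,\Sigma)/\varphi(x)$ on $S\cap\{t\ge t_1\}$ is attained on $P$ or at $t=t_1$. In both cases it is less than $\sigma$. Hence $S\subset W'$.
\end{proof}

\subsection{Deformation of paths}
The next proposition is our main tool. It is proved in Appendix \ref{app}.

\begin{prop}\label{prop:deform}
Let $W\subset Z$ be a trap and let $k\ge1$. Let $\mathbb S_-$ and $\mathbb S_+$ be the two closed hemispheres of the boundary of the closed unit ball $\mathbb B\subset\R^{k+1}$. Then every continuous map $\mathbb S_-\to W$ that sends the equator into $\{t=T\}$ extends to a continuous map $\mathbb B\to W$ that sends $\mathbb S_+$ into $\{t=T\}$.
\end{prop}

To pass from $D_t$ to $E_t$ we use the following observation. Let $A$ be a component of $E_t$, and let $A^\delta$ be the component of $\{u(\cdot,t)>-\delta\}$ that contains $A$. Then
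\begin{equation}\label{eq:nested}
\bigcap_{0<\delta<|a|}\overline{A^\delta}=A,
\end{equation}
because a nested intersection of compact connected sets is connected.

\begin{cor}\label{cor:split}
Let $\nu\ge0$.
\begin{enumerate}
\item If two points of $O$ lie in one component of $D_s$, then they lie in one component of $D_T$ for every $T>s$. The same holds with $C$, $E_s$, $E_T$ in place of $O$, $D_s$, $D_T$.
\item Let $A$ be a component of $D_T$ and let $x\in A$. Then $(x,T)$ belongs to a $\nu$-subflow anchored at a compact subset of $(D_0\times\{0\})\cup((A\cap O)\times[0,T])$.
\end{enumerate}
\end{cor}

\begin{proof}
Each component $\mathcal U$ of $U$ is path-connected. By Proposition \ref{prop:deform} with $k=1$, its slice $\mathcal U_T$ is empty or is a single component of $D_T$. Moreover, if $p\in O$ and $(p,t)\in\mathcal U$ for some $t$, then $\{p\}\times[0,T]\subset\mathcal U$. This proves assertion 1 for $O$. For $C$, apply it to $u+\delta$ and use \eqref{eq:nested}.

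For assertion 2, take $\mathcal U$ with $\mathcal U_T=A$ and put $c=u(x,T)>0$. Since $\mathcal U$ is open and closed in $U$, Lemma \ref{lem:visc} applies to $S=\mathcal U\cap\{u\ge c\}$. If $(p,t)\in S$ and $\Psi(p)\ge c$, then $p\in O$, and hence $p\in A$.
\end{proof}

\begin{dfn}[Cluster]
Two points of $O$ are equivalent if they lie in one component of $D_t$ for some $t\ge0$. By Corollary \ref{cor:split} this is an equivalence relation. Its classes $O_i$ are the \emph{clusters} of $O$. The clusters $C_j$ of $C$ are defined in the same way from $E_t$.
\end{dfn}

Each $O_i$ is a union of components of $O$, so it is open. Under \eqref{hyp}, $O$ is a single cluster.

\section{Asymptotic behavior of solutions}\label{sec:asym}
In this section $\nu=0$, except in Lemma \ref{lem:inner}. We begin with the estimate from outside, which holds for each component separately.

\begin{lem}\label{lem:outer}
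Let $T\ge R^2$. Every component $A$ of $D_T$ meets $O$, and
\[
\dist(x,Co(A\cap O))\le\eta(T)\quad\mbox{for all }x\in A.
\]
The same holds with $E_T$ and $C$ in place of $D_T$ and $O$.
\end{lem}

\begin{proof}
For $x\in A$, take the subflow given by Corollary \ref{cor:split}. If $A\cap O=\emptyset$, it lies in the trap $\{|x|^2+t<R^2\}$, which does not contain $(x,T)$. So $A\cap O\ne\emptyset$. Now apply Lemma \ref{lem:trap}(2) with $\Sigma=\overline{Co(A\cap O)}$.

If $A$ is a component of $E_T$, apply this result to $u+\delta$ and $A^\delta$. By \eqref{eq:nested}, the nonempty compact sets $\overline{A^\delta}\cap\{\Psi\ge-\delta\}$ decrease to $A\cap C$. So $A\cap C\ne\emptyset$, their convex hulls converge to $Co(A\cap C)$, and the estimate passes to the limit.
\end{proof}

The estimate from inside does not depend on the length of the paths in $D_0$ that join the points, or on how narrow $D_0$ is.

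\begin{lem}\label{lem:inner}
Let $\nu\ge0$. Let $\Pi$ be a polytope whose vertices lie in one component of $D_0$ and belong to $D_t$ for all $t\in[0,T]$. Then the vertices lie in one component $A$ of $D_T$, and the following hold for $x\in\Pi$.
\begin{enumerate}
\item $\dist(x,A)\le\eta(T)$.
\item If $B_{\eta(T)}(x)\subset\Pi$, then $x\in A$.
\item Let $\eta'>0$, and suppose that for each face $\Sigma\subset\partial\Pi$ there is a trap for $\Sigma$ whose slice at $T$ lies in $B_{\eta'}(\Sigma)$. If $B_{\eta'}(x)\subset\Pi$, then $x\in A$.
\end{enumerate}
\end{lem}

\begin{proof}
For each face $\Sigma$, let $W(\Sigma)$ be the trap in Lemma \ref{lem:trap}(2). For assertion 3, use instead the given traps when $\Sigma\subset\partial\Pi$.

{\bf Step 1.} We construct a continuous map $f:\Pi\to D_T$ that fixes the vertices and satisfies $f(\Sigma)\subset W(\Sigma)_T$ for every face $\Sigma$. Put
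\[
U^\Sigma=U\cap\bigcap_{\Sigma'\supset\Sigma}W(\Sigma'),
\]
where $\Sigma'$ runs over the faces. These sets are traps, they contain $D_0\times\{0\}$, and they increase with $\Sigma$. Take a path $[0,1]\to D_0$ through all the vertices. Composing it with a suitable continuous function $\Pi\to[0,1]$, we obtain a continuous map $f_0:\Pi\to D_0$ that fixes the vertices.

We define $H:\Pi\times[0,1]\to U$ face by face, so that
\[
H(y,0)=(f_0(y),0),\qquad H(y,1)\in\{t=T\},\qquad H(\Sigma\times[0,1])\subset U^\Sigma.
\]
For a vertex $p$, put $H(p,s)=(p,sT)$. Let $\Sigma$ have dimension $k\ge1$ and relative boundary $\partial'\Sigma$, and suppose that the faces of lower dimension have been treated. Then $H$ is given on $(\Sigma\times\{0\})\cup(\partial'\Sigma\times[0,1])$, with values in $U^\Sigma$. There is a homeomorphism from $\Sigma\times[0,1]$ to $\mathbb B$ that takes this set to $\mathbb S_-$ and $\Sigma\times\{1\}$ to $\mathbb S_+$. So Proposition \ref{prop:deform} extends $H$ to $\Sigma\times[0,1]$. Finally, define $f$ by $H(y,1)=(f(y),T)$. The connected set $f(\Pi)$ lies in a component $A$ of $D_T$.

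{\bf Step 2.} Let $\pi_\Pi$ be the nearest point projection onto $\Pi$. By Brouwer's theorem there is $y\in\Pi$ with
\[
y=\pi_\Pi(y+x-f(y)).
\]
If $f(y)=x$, then $x\in A$ and we are done. Otherwise $n=(x-f(y))/|x-f(y)|$ is an outer normal of $\Pi$ at $y$. So $\Sigma=\{y'\in\Pi\mid\ip{n}{y'-y}=0\}$ is a face with $y\in\Sigma\subset\partial\Pi$. Since $f(y)\in B_{\eta(T)}(\Sigma)$,
\[
0<|x-f(y)|=\ip{n}{x-y}+\ip{n}{y-f(y)}<\ip{n}{x-y}+\eta(T).
\]
We have $\ip{n}{x-y}\le0$, which gives assertion 1. If $B_{\eta(T)}(x)\subset\Pi$, then $\ip{n}{x-y}\le-\eta(T)$, a contradiction. This gives assertion 2. The same argument with $\eta'$ gives assertion 3.
\end{proof}

\begin{thm}\label{thm:main}
Let $\nu=0$ and $d\ge2$. Put $D_\infty=\bigcup_iCo(O_i)$ and $E_\infty=\bigcup_jCo(C_j)$.
\begin{enumerate}
\item The sets $Co(O_i)$ are pairwise disjoint.
\item Every compact subset of $D_\infty$ lies in $D_t$ for all large $t$, and $\dist(x,D_\infty)\le\eta(t)$ for $x\in D_t$ and $t\ge R^2$. In particular,
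\[
D_\infty\subset\varliminf_{t\to\infty}D_t\subset\varlimsup_{t\to\infty}D_t\subset\overline{D_\infty}.
\]
\item As $t\to\infty$, we have $\overline{D_t}\to\overline{D_\infty}$ and $E_t\to\overline{E_\infty}$ in the Hausdorff distance.
\end{enumerate}
\end{thm}

\begin{proof}
Let $x\in Co(O_i)$. Then $x$ is an interior point of a polytope with vertices in $O_i$. By Corollary \ref{cor:split}, these finitely many vertices lie in one component of $D_s$ for some $s$. Apply Lemma \ref{lem:inner}(2) to $u(\cdot,s+\cdot)$. We find that, for all large $t$, a fixed neighborhood of $x$ lies in a component of $D_t$ that meets $O_i$. A component of $D_t$ meets at most one cluster, so assertion 1 follows. The first part of assertion 2 follows by compactness. The second part follows from Lemma \ref{lem:outer}, since $A\cap O$ lies in one cluster.

Next let $x\in Co(C_j)$. Then $x$ lies in a polytope whose vertices belong to $C_j$ and to one component of some $E_s$. Apply Lemma \ref{lem:inner}(1) to $u(\cdot,s+\cdot)+\delta$. The bound does not depend on small $\delta>0$. Letting $\delta\to0$ and then $t\to\infty$, we get $\dist(x,E_t)\to0$.

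Thus $\dist(\cdot,D_t)\to0$ on $D_\infty$ and $\dist(\cdot,E_t)\to0$ on $E_\infty$. The convergence is uniform, because the functions are $1$-Lipschitz and the sets are bounded. Together with Lemma \ref{lem:outer}, this proves assertion 3.
\end{proof}

\begin{cor}\label{cor:conn}
Every compact subset of $Co(O)$ lies in $D_t$ for all large $t$ if and only if $O$ is a single cluster. In particular, if \eqref{hyp} holds and $C=\overline O$, then
\[
Co(O)\subset\varliminf_{t\to\infty}D_t\subset\varlimsup_{t\to\infty}E_t\subset\overline{Co(O)}.
\]
\end{cor}

\begin{proof}
For necessity, consider the segment between two points of $O$. The rest is contained in Theorem \ref{thm:main}.
\end{proof}

\begin{rem}
The graph condition of \cite{Misu,GMRR} implies \eqref{hyp}. Even \eqref{hyp} is not necessary, since components of $D_0$ that miss the obstacle can affect the limit. Let $O$ consist of two small discs centered at $(\pm1,0)$, and let $D_0$ be the union of $O$ and a thin annulus around $\{|x|=2\}$. By \eqref{eq:curve}, the circles $\{|x|^2=4-2t\}$, $0\le t\le3/2$, form a subflow anchored at time $0$. So $D_{3/2}$ contains the unit circle, and $O$ is a single cluster. This is why clusters are defined through the flow.
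\end{rem}

The two lemmas also identify the limit of the level set function. Let $\widehat\Psi$ be the quasiconcave envelope of $\Psi$, given by $\{\widehat\Psi>c\}=Co(\{\Psi>c\})$ for all $c$.

\begin{cor}
Suppose that $\Psi\ge a$ is $L$-Lipschitz, that $u_0=a$ outside $B_R$, and that $\{u_0>c\}$ is connected for all $c>a$. Then $|u(\cdot,t)-\widehat\Psi|\le L\eta(t)$ for $t\ge R^2$.
\end{cor}

\begin{proof}
The envelope is monotone in $\Psi$ and commutes with translations and with adding constants. So $\widehat\Psi$ is $L$-Lipschitz. Apply the lemmas to $u-c$ with $c>a$. If $u(x,t)>c$, then $\widehat\Psi(x)\ge c-L\eta(t)$ by Lemma \ref{lem:outer}. If $\widehat\Psi(x)>c+L\eta(t)$, then $\overline{B_{\eta(t)}(x)}\subset Co(\{\Psi>c\})$, so $u(x,t)>c$ by Lemma \ref{lem:inner}. Since $u\ge a$ and $\widehat\Psi\ge a$, the estimate follows.
\end{proof}

We turn to the optimal rate. Put $K=\overline{Co(O)}$, whose interior is $Co(O)$. The error from both sides is
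\[
\varepsilon(t):=\max\Big\{\sup_{x\in E_t}\dist(x,K),\ \sup_{x\notin D_t}\dist(x,K^c)\Big\}.
\]
For a unit vector $n$, let $h(n)=\max_{x\in K}\ip{x}{n}$ and $K^n=\{x\in K\mid\ip{x}{n}=h(n)\}$. For a compact convex set $\Sigma$ define
\[
\mu(\Sigma):=\sup\{\lambda>0\mid\mbox{some neighborhood of $\Sigma$ carries a $\lambda$-weight}\},
\qquad \Lambda:=\inf_{|n|=1}\mu(K^n).
\]
If $\Sigma$ has circumradius $r_\Sigma$, then
\[
\frac{\pi^2}{4r_\Sigma^2}\le\mu(\Sigma)\le\frac{\pi^2}{(\operatorname{diam}\Sigma)^2}.
\]
The first inequality comes from the cosine weight, and the second from Sturm's comparison theorem along a diameter. In the plane each $K^n$ is a segment or a point, so
\[
\Lambda=\pi^2/\ell^2\qquad(d=2),
\]
where $\ell$ is the length of the longest segment in $\partial K$. If $K$ is strictly convex, then $\Lambda=\infty$.

\begin{thm}\label{thm:rate}
Let $\nu=0$ and $d\ge2$. Assume \eqref{hyp} and $C=\overline O$.
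\begin{enumerate}
\item $\varepsilon(t)\le4Re^{-t/R^2}$ for all $t>0$.
\item For every $\lambda\in(0,\Lambda)$ there is $M=M(K,R,\lambda)$ such that $\varepsilon(t)\le Me^{-\lambda t}$ for all $t>0$.
\item If $\rho:=\dist(K,D_0^c)>0$, then $\sup_{x\in D_t}\dist(x,K)\ge\frac\rho2e^{-\Lambda t}$ for all $t>0$.
\end{enumerate}
In particular, $t^{-1}\log\varepsilon(t)\to-\Lambda$ as $t\to\infty$ whenever $K\subset D_0$.
\end{thm}

\begin{proof}
We estimate at time $T$. By Lemma \ref{lem:visc}, $S=Z\cap\{u\ge0\}$ is a subflow anchored at a subset of $(B_R\times\{0\})\cup(K\times[0,T])$.

1. Lemma \ref{lem:trap}(2) gives $E_t\subset B_{\eta(t)}(K)$. If $\dist(x,K^c)>\eta(T)$, then $\overline{B_{\eta(T)}(x)}$ lies in a polytope with vertices in $O$. So $x\in D_T$ by Lemma \ref{lem:inner}(2).

2. We claim that there are $\sigma,b>0$ such that, for every unit vector $n$, the cap
\[
\Omega(n,\sigma)=\{x\in B_{2\sigma}(K)\mid\ip{x}{n}>h(n)-2\sigma\}
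\]
carries a $\lambda$-weight $\varphi_n$ with $1\le\varphi_n\le b$. Otherwise the claim fails for $\sigma=1/j$, $b=j$ and some $n_j$, and $n_j\to n$ along a subsequence. Any neighborhood of $K^n$ contains $\Omega(n_j,1/j)$ for large $j$ in this subsequence. Since $\lambda<\mu(K^n)$, some neighborhood carries a $\lambda$-weight that lies between two positive constants. After normalizing it we have a contradiction.

Fix $t_1>0$ with $\eta(t_1)\le\sigma$. By assertion 1, it suffices to show $\varepsilon(T)\le\eta':=b\sigma e^{-\lambda(T-t_1)}$ for $T\ge t_1$.

For each $n$, the compact set $S\cap\{t\ge t_1,\ \ip{x}{n}\ge h(n)\}$ lies over $\Omega(n,\sigma)$. By Lemma \ref{lem:max}, a positive maximum of
\[
e^{\lambda(t-t_1)}\,\frac{\ip{x}{n}-h(n)}{\varphi_n(x)}
\]
on this set is attained at $t=t_1$, where the function is at most $\sigma$. So $\ip{x}{n}\le h(n)+\eta'$ for all $x\in E_T$ and all $n$. This means that $\dist(x,K)\le\eta'$ on $E_T$.

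Now let $\dist(x,K^c)>\eta'$. Take a polytope $\Pi$ with vertices in $O$ such that $B_{\eta'}(x)\subset\Pi$ and $K\subset B_\sigma(\Pi)$. A face $\Sigma\subset\partial\Pi$ lies in a supporting hyperplane of $\Pi$ with some outer normal $n$, and then $B_\sigma(\Sigma)\subset\Omega(n,\sigma)$. Lemmas \ref{lem:trap}(3) and \ref{lem:inner}(3) give $x\in D_T$.

3. The idea is that faster decay would produce a weight that cannot exist.

{\bf Step 1.} We have $Co(O)\subset D_t$ for all $t$. Indeed, let $\Pi$ be a polytope with vertices in $O$. Each point of $\Pi$ other than a vertex is the midpoint of a segment in $\Pi$. By \eqref{eq:curve}, $\Pi\times[0,T]$ is a subflow anchored at the union of $\Pi\times\{0\}$ and the sets $\{p\}\times[0,T]$, $p$ a vertex. So it lies in $U$.

{\bf Step 2.} Suppose that assertion 3 fails at time $T$. Then there are $n$ and $\lambda=k^2>\mu(K^n)$, $k>0$, such that
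\[
\sup_{x\in D_T}\ip{x}{n}<h(n)+\tfrac\rho2e^{-\lambda T}.
\]
Fix $o\in O$ and put $\Sigma=(1-\theta)K^n+\theta o\subset Co(O)$. Let $\omega$ be the intersection of $Co(O)$ with the hyperplane that contains $\Sigma$ and is orthogonal to $n$. We choose $\theta>0$ so small that
\begin{equation}\label{eq:contra}
\mu(\Sigma)=(1-\theta)^{-2}\mu(K^n)<\lambda
\end{equation}
and $y+\frac\rho2e^{-\lambda T}n\notin D_T$ for all $y\in\omega$. Define
\[
\varphi(y)=\min\{\xi\ge0\mid y+\xi e^{-\lambda t}n\notin D_t\mbox{ for some }t\in[0,T]\},\qquad y\in\omega.
\]
The condition in braces is closed in $(y,\xi)$. So $\varphi$ is lower semicontinuous, and $0<\varphi\le\rho/2$ by Step 1.

{\bf Step 3.} Let $v\perp n$ be a unit vector, let $0<l\le\pi/(3k)$, and suppose that $y\pm lv\in\omega$. We claim that
\begin{equation}\label{eq:sine}
\varphi(y+lv)+\varphi(y-lv)\le2\cos(kl)\,\varphi(y).
\end{equation}
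For $\vartheta\in(0,1)$, let $g$ solve $g''=-\lambda g$ on $[-l,l]$ with $g(\pm l)=\vartheta\varphi(y\pm lv)$, that is,
\[
g(s)=\frac{g(l)\sin k(l+s)+g(-l)\sin k(l-s)}{\sin2kl}.
\]
Then $0<g<\rho/(2\cos kl)\le\rho$. Consider the curves
\[
\gamma^\beta(s,t)=y+sv+\beta e^{-\lambda t}g(s)n,\qquad |s|\le l,\quad 0\le t\le T,\quad 0\le\beta\le1.
\]
Let $S'$ be the set of all points $(\gamma^\beta(s,t),t)$, and let $P'$ be the part where $t=0$ or $|s|=l$. By the definitions of $\rho$ and $\varphi$, we have $P'\subset U$.

Let $\phi|_{S'}$ have a local minimum at a point outside $P'$. Since $\gamma^\beta_t=\gamma^\beta_{ss}$, \eqref{eq:curve} gives $\gamma^\beta_s\perp D\phi$ and $\phi_t\le\ip{D^2\phi\,\gamma^\beta_s}{\gamma^\beta_s}$. The slices of $S'$ decrease in time, so $\phi_t\le0$. As $|\gamma^\beta_s|\ge1$, we get $\phi_t\le\phi_t/|\gamma^\beta_s|^2$, and \eqref{eq:sub} holds with the vector $\gamma^\beta_s/|\gamma^\beta_s|$. Thus $S'$ is a subflow anchored at $P'$, and $S'\subset U$. Therefore
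\[
\varphi(y)\ge g(0)=\frac{g(l)+g(-l)}{2\cos kl}.
\]
Letting $\vartheta\to1$ proves \eqref{eq:sine}.

{\bf Step 4.} Mollify $\varphi$ within the hyperplane. Near $\Sigma$ we obtain a smooth function $0<\tilde\varphi\le\rho/2$ that satisfies \eqref{eq:sine} for small $l$. Letting $l\to0$ gives $D^2\tilde\varphi\le-\lambda\tilde\varphi I$ in the hyperplane. The function $y+\xi n\mapsto\tilde\varphi(y)-\lambda\rho\xi^2$ is then a $\lambda'$-weight on a neighborhood of $\Sigma$ in $\R^d$, for every $\lambda'<\lambda$. This contradicts \eqref{eq:contra}.
\end{proof}

\section{With driving force}\label{sec:drive}
In this section $\nu>0$ and $r=\nu^{-1}$. The role of the convex hull is played by
\[
Co_\nu(X):=\bigcap\big\{\overline{B_r(z)}\mid X\subset\overline{B_r(z)}\big\},
\]
which is $\R^d$ if no such ball exists.

\subsection{Balls and arcs}
The first lemma is a continuous counterpart of the moving circle strategy of \cite{Misu}.

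\begin{lem}\label{lem:ball}
Let $R<r$, $m=(r-R)/(2Rr^2)$ and $|z|\le R+r$. Let $S$ be a $\nu$-subflow anchored at
\[
P\subset(B_R\times\{0\})\cup\big((B_R\cap\overline{B_r(z)})\times[0,T]\big).
\]
Then $|x-z|\le r+2Re^{-mT}$ for all $x\in S_T$.
\end{lem}

\begin{proof}
Put $\theta=1-e^{-mt}$, $\varrho=(1-\theta)R+\theta r$ and $f(x,t)=|x-\theta z|-\varrho$. By the triangle inequality, $f\le0$ on $P$. Suppose that $e^{-2t/R^2}f$ has a positive maximum $M$ on $S$. At the maximum point,
\[
f_t\le\theta'(|z|-r+R)\le2Rm(1-\theta)=(r-\varrho)/r^2.
\]
So \eqref{eq:sub} for $\phi=Me^{2t/R^2}-f$ gives
\[
\frac{2f}{R^2}-\frac{r-\varrho}{r^2}\le\phi_t\le\frac1r-\frac1{\varrho+f}\le-\frac{r-\varrho}{r^2}+\frac f{R^2},
\]
which contradicts $f>0$. Hence $f\le0$ on $S$. It follows that $|x-z|\le\varrho+(1-\theta)|z|\le r+2R(1-\theta)$ on $S$.
\end{proof}

A \emph{short arc} is a circular arc smaller than a semicircle. The next lemma is a variant of the supporting ball property of spindle convex sets \cite{BLNP}.

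\begin{lem}\label{lem:spindle}
Let $Q$ be a nonempty open convex set that contains every short arc of radius greater than $r$ with endpoints in $Q$. Then for each $x\notin\overline Q$ there is $z$ with $Q\subset\overline{B_r(z)}$ and $|x-z|=r+\dist(x,Q)$.
\end{lem}

\begin{proof}
Let $y$ be the point of $\overline Q$ nearest to $x$. Put $n=(x-y)/|x-y|$ and $z=y-rn$. Suppose that some $q\in Q$ has $|q-z|>r$. Since $Q$ is open, we may assume that $q-y$ is not parallel to $n$. Let $\beta\in(0,\pi/2)$ be the angle between $q-y$ and the supporting hyperplane $y+n^\perp$. The inequality $|q-z|>r$ reads $|q-y|>2r\sin\beta$.

Choose $\beta'\in(\beta,\pi/2)$ with $\varrho:=|q-y|/(2\sin\beta')>r$. In the plane through $x$, $y$ and $q$ there are two short arcs of radius $\varrho$ from $y$ to $q$. They make the angle $\beta'$ with the chord, so one of them crosses the supporting hyperplane. Its translate by a small positive multiple of $q-y$ still leaves $Q$, but has both endpoints in $Q$. This is a contradiction.
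\end{proof}

\subsection{Asymptotic shape}

\begin{thm}\label{thm:drive}
Let $\nu>0$ and $d\ge2$. Let $Q_i$ be the interior of $Co_\nu(O_i)$.
\begin{enumerate}
\item The sets $Q_i$ are pairwise disjoint, and every compact subset of $\bigcup_iQ_i$ lies in $D_t$ for all large $t$.
\item If $R<\nu^{-1}$, then $\dist(x,\bigcup_iQ_i)\le2Re^{-mt}$ for $x\in D_t$ and $t\ge1/m$, where $m$ is as in Lemma \ref{lem:ball}.
\item If $R<\nu^{-1}$, \eqref{hyp} holds and $C=\overline O$, then
\[
\operatorname{int}Co_\nu(O)\subset\varliminf_{t\to\infty}D_t\subset\varlimsup_{t\to\infty}E_t\subset Co_\nu(O).
\]
\end{enumerate}
\end{thm}

\begin{proof}
1. Fix a point of $O_i$, and let $A_t$ be the component of $D_t$ that contains it. Let $\widetilde Q_i$ be the set of points that have a neighborhood contained in $A_t$ for all large $t$. The sets $\widetilde Q_i$ are open and pairwise disjoint, and $O_i\subset\widetilde Q_i$ by Corollary \ref{cor:split}. Each compact subset of $\widetilde Q_i$ lies in $A_t$ for all large $t$. A point of $Co(\widetilde Q_i)$ is interior to a polytope with vertices in $\widetilde Q_i$. By Lemma \ref{lem:inner}(2), applied after a time shift, it belongs to $\widetilde Q_i$. So $\widetilde Q_i$ is convex.

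Let $\Gamma$ be a short arc of radius $\varrho>r$ with endpoints $p,q\in\widetilde Q_i$. Choose $\delta>0$ and $t_0$ so that the $\delta$-neighborhood of the segment $[p,q]$ lies in $A_t$ for $t\ge t_0$. Starting at time $t_0$, deform this segment smoothly into $\Gamma$ through arcs $\gamma(\cdot,t)$ from $p$ to $q$ of curvature at most $1/\varrho$. We do this so slowly that $|\gamma_t|\le\nu-1/\varrho$, and we keep the arc fixed once it reaches $\Gamma$.

Use \eqref{eq:curve}, with $s$ the arclength at the time in question. It shows that on each interval $[t_0,T]$ the moving arc is a $\nu$-subflow anchored at the initial segment and the two ends. So are its translates by vectors of length less than $\delta$. By Lemma \ref{lem:visc} they stay in $D_t$, and hence in $A_t$. Thus $\Gamma\subset\widetilde Q_i$.

By Lemma \ref{lem:spindle}, $Co_\nu(O_i)$ lies in the closure of $\widetilde Q_i$. Hence $Q_i\subset\widetilde Q_i$, which proves assertion 1.

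2. Let $T\ge1/m$, let $A$ be a component of $D_T$, and let $x\in A$. By Corollary \ref{cor:split}(2) and Lemma \ref{lem:ball},
\begin{equation}\label{eq:z}
|x-z|\le r+2Re^{-mT}\quad\mbox{whenever }|z|\le R+r\mbox{ and }A\cap O\subset\overline{B_r(z)}.
\end{equation}
If $A\cap O=\emptyset$, this holds for all $z$ with $|z|=R+r$, which is impossible since $2e^{-mT}<1$. So $\emptyset\ne A\cap O\subset O_i$ for some $i$, and the restriction $|z|\le R+r$ in \eqref{eq:z} is automatic.

Taking $A=A_T$ and letting $T\to\infty$, we get $\widetilde Q_i\subset Co_\nu(O_i)$ for every $i$. So $\widetilde Q_i=Q_i$, and Lemma \ref{lem:spindle} applies to $Q_i$. For general $A$ and $x\notin\overline{Q_i}$, insert the point $z$ given by that lemma into \eqref{eq:z}. This gives $\dist(x,Q_i)\le2Re^{-mT}$.

3. There is only one cluster, so the first inclusion follows from assertion 1. For the last one, apply Lemma \ref{lem:ball} to $S=Z\cap\{u\ge0\}$ and to each $z$ with $O\subset\overline{B_r(z)}$.
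\end{proof}

\begin{rem}
Assertion 3 contains the conjecture in \cite[Section 4.2]{Misu}, because the graph condition there implies \eqref{hyp}. Assertion 1 needs no smallness assumption. For instance, if \eqref{hyp} holds and $O$ lies in no closed ball of radius $\nu^{-1}$, then $D_t$ eventually covers every compact subset of $\R^d$.
\end{rem}

\appendix
\section{Polygon flow and its limit}\label{app}
We prove Proposition \ref{prop:deform}. Identify $\mathbb B$ with $[0,1]^k\times[0,1]$ in such a way that $\mathbb S_-$ becomes $[0,1]^k\times\{0\}$. We are given a continuous map
\[
f=(\gamma,\tau):[0,1]^k\to W,\qquad\tau=T\mbox{ on }\partial[0,1]^k.
\]
We must deform $f$ within $W$ to a map into $\{t=T\}$, while the image of $\partial[0,1]^k$ stays in $\{t=T\}$. Write $[0,1]^k=Y\times[0,1]$ with $Y=[0,1]^{k-1}$, and let $P\subset W$ be the image of $f$.

\paragraph{The polygons.}
For $N\ge2$, $0\le i\le N$ and $y\in Y$, put $\tau_i(y)=\tau(y,i/N)$, and let $\epsilon=N^{-2}$. The vertex $x_i(y,t)$ rests at $\gamma(y,i/N)$ for $0\le t\le\tau_i(y)$. In particular, $x_0$ and $x_N$ never move. For $\tau_i(y)<t\le T$ the vertex obeys
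\begin{equation}\label{eq:ode}
\dot x_i=\alpha_i(x_{i+1}-2x_i+x_{i-1}),\qquad
\alpha_i=\frac2{|x_{i+1}-x_i|^2+|x_{i-1}-x_i|^2+2\epsilon^2}.
\end{equation}
For fixed $N$, the right-hand side is bounded and globally Lipschitz. So there is a unique Lipschitz solution on $[0,T]$. It is continuous in $(y,t)$, by Gronwall's inequality applied to the integral form of the system.

Set $\alpha_i=0$ while $x_i$ rests. The edges $w_i=x_{i+1}-x_i$ satisfy
\[
\dot w_i=\alpha_{i+1}(w_{i+1}-w_i)+\alpha_i(w_{i-1}-w_i).
\]
Since $\alpha_i\ge0$, both $\max_i|x_i|$ and $\max_i|w_i|$ are nonincreasing in $t$. Define
\[
X_i(y,t)=\big(x_i(y,t),\max\{t,\tau_i(y)\}\big)\in Z.
\]
These points are bounded uniformly in $N$, and $X_i(y,t)\in P$ if $t\le\tau_i(y)$. By the uniform continuity of $f$,
\begin{equation}\label{eq:mesh}
\sup_{i,y,t}|X_{i+1}(y,t)-X_i(y,t)|\to0\quad\mbox{as }N\to\infty.
\end{equation}
Let $S^N$ be the set of all the points $X_i(y,t)$. Let $S$ be the compact set of all limits of sequences of points of $S^{N_j}$ with $N_j\to\infty$.

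\begin{lem}\label{lem:limit}
The set $S$ is a subflow anchored at $P$.
\end{lem}

\begin{proof}
Let $\phi|_S$ have a local minimum at $\bar X\in S\setminus P$. We may assume that the minimum is strict and that $\phi(\bar X)=0$. Fix $M>0$ and put $\psi=\phi-M\phi^2$. Choose a closed ball $\mathcal B$ centered at $\bar X$ and disjoint from $P$, such that $\psi>0$ on $(S\cap\mathcal B)\setminus\{\bar X\}$.

Pass to a subsequence along which $\dist(\bar X,S^N)\to0$. Minimize
\[
\psi(X_i(y,t))-M(i\epsilon)^2
\]
over the compact set of $(i,y,t)$ with $X_i(y,t)\in\mathcal B$. Since $i\epsilon\le1/N$, the minimizing points $X_i(y,t)$ converge to $\bar X$. They are not in $P$, so $0<i<N$. By \eqref{eq:mesh}, for large $N$ the three points $X_{i-1},X_i,X_{i+1}$ lie in the interior of $\mathcal B$. Hence $t>\max\{\tau_{i-1},\tau_i,\tau_{i+1}\}$. So all three have time coordinate $t$, and \eqref{eq:ode} holds at time $t$.

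Introduce an extra variable $\zeta\in\R$, and put $\hat\psi(x,\zeta,t)=\psi(x,t)-M\zeta^2$. Write $\nabla$ for the gradient in $(x,\zeta)$. Let $\xi_\pm=(x_{i\pm1}-x_i,\pm\epsilon)$, so that
\[
\alpha_i=\frac2{|\xi_+|^2+|\xi_-|^2},\qquad(\dot x_i,0)=\alpha_i(\xi_++\xi_-).
\]
We compare the minimum with the values at the two neighbors and at earlier times. At $(x_i,i\epsilon,t)$ this gives
\[
0\le\ip{\nabla\hat\psi}{\xi_\pm}+\tfrac12\ip{\nabla^2\hat\psi\,\xi_\pm}{\xi_\pm}+O(|\xi_\pm|^3),
\qquad
\hat\psi_t+\alpha_i\ip{\nabla\hat\psi}{\xi_++\xi_-}\le0.
\]
Therefore $\hat\psi_t\le\lambda_{\max}(\nabla^2\hat\psi)+o(1)$, where $\lambda_{\max}$ is the largest eigenvalue. Letting $N\to\infty$, we obtain at $\bar X$
\[
\phi_t\le\max\big\{\lambda_{\max}(D^2\phi-2M\,D\phi\otimes D\phi),\,-2M\big\}.
\]
So for every large $M$ there is a unit vector $v_M$ with
\[
\phi_t\le\ip{D^2\phi\,v_M}{v_M}-2M\ip{D\phi}{v_M}^2.
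\]
Any limit point $v$ of $v_M$ as $M\to\infty$ satisfies $v\perp D\phi$ and $\phi_t\le\ip{D^2\phi\,v}{v}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:deform}]
Let $G^N(y,s,t)$ be the piecewise affine interpolation in $s$ of the points $X_i(y,t)$, with nodes $s=i/N$. It is a continuous map from $[0,1]^k\times[0,T]$ to the convex set $Z$. Since $W$ is a trap, Lemma \ref{lem:limit} gives $S\subset W$. Every neighborhood of $S$ contains $S^N$ for large $N$. By \eqref{eq:mesh}, $G^N$ therefore takes values in $W$ for large $N$.

The time coordinate of $G^N$ equals $T$ when $t=T$, and also when $(y,s)\in\partial[0,1]^k$. Finally, $G^N(\cdot,\cdot,0)\to f$ uniformly. So for large $N$ the affine homotopy from $f$ to $G^N(\cdot,\cdot,0)$ stays in $W$, and it keeps $\partial[0,1]^k$ in $\{t=T\}$. This homotopy followed by $G^N$ is the required deformation.
\end{proof}

\end{document}
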